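# Locality and symmetry in classical spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of classical spins is a Hamiltonian system on a product of two-spheres. We determine which rotation-invariant systems of $n\ge4$ spins can be simulated by switching on and off rotation-invariant interactions among at most $k$ spins. The answer was known for qubits but, to our knowledge, not for classical spins.

The solution has two parts. First, we prove that pair interactions generate, up to closure, every Poisson bracket of invariant functions. This holds for all spin lengths and across the singularities of the reduced phase space. Second, we identify the closed span of these brackets by stationary phase. For polynomial Hamiltonians the outcome is a finite, explicit test, and the only obstructions are powers of the total spin of groups of more than $k$ spins. We also deduce that bending flows generate a dense subgroup of the Hamiltonian group of every smooth polygon space.

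## 1 Introduction

The basic interaction between two classical spins is Heisenberg exchange,
$$\dot w_1=w_1\times w_2,\qquad \dot w_2=w_2\times w_1 ,$$
which rotates both spins about their sum. Models of magnets also contain interactions among more spins, such as the ring exchange
$$R=(w_1\cdot w_2)(w_3\cdot w_4)+(w_1\cdot w_4)(w_2\cdot w_3)-(w_1\cdot w_3)(w_2\cdot w_4).$$
Both are instances of the system
$$\dot w_i=w_i\times\frac{\partial H}{\partial w_i},\qquad w\in M=S^2_{\lambda_1}\times\dots\times S^2_{\lambda_n},\tag{1}$$
where $S^2_\lambda\subset\mathbf R^3$ is the sphere of radius $\lambda>0$ and $H$ is invariant under simultaneous rotation of all spins.

We ask which of these flows can be reproduced, to arbitrary accuracy, by invariant interactions among at most $k$ spins. This is the controllability problem for symmetric few-body couplings. It also asks how far the splitting methods used for spin systems [8] can reach when every factor must respect the symmetry.

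The quantum problem has received much attention. Exchange between qubits is universal within each sector of fixed total spin [11]. Marvian [12] discovered that, in the presence of a continuous symmetry, $k$-local gates nevertheless fail to generate all symmetric unitaries. Marvian, Liu and Hulse [13] then determined exactly which rotation-invariant qubit evolutions are $k$-locally realizable. Their obstructions are relative phases between sectors.

On the classical side, Kapovich and Millson [10] studied exchange flows as bendings of polygons and built integrable systems from them. Density theorems for groups generated by simple Hamiltonian flows are known on Euclidean spaces and tori [3], on coadjoint orbits [5], and on Calogero–Moser spaces [1]. They concern smooth symplectic phase spaces and do not combine a symmetry with a bound on the number of interacting particles. We know of no earlier answer to the classical question. The quantum arguments do not apply, because the Lie algebra is infinite-dimensional and a swap of two spins is not a Hamiltonian diffeomorphism. Moreover, $M/\mathrm{SO}(3)$ is singular at the collinear configurations.

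Section 2 shows that pair interactions generate all Poisson brackets. Away from the collinear configurations we find a module inside the Lie algebra and spread it with the flows, a strategy due to Kaliman and Kutzschebauch [9]. The module comes from an operator identity that produces multiplication operators from vector fields, in the spirit of [4]. At the collinear configurations we use the Lie algebra of linear spin waves.

Section 3 determines the obstructions. They are Poisson traces in the sense of [7], and they play the role of the phases in [13]. We compute them with an elementary case of the exact stationary phase formula [6].

Throughout, $n\ge4$ and the lengths $\lambda_i>0$ are arbitrary. We write $P$ for the space of smooth real $\mathrm{SO}(3)$-invariant functions on $M$, with the $C^\infty$ topology, and $A\subset P$ for the dense subalgebra of invariant polynomials. The Poisson bracket and the Hamiltonian vector fields are
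$$\{F,G\}=\sum_i w_i\cdot\Big(\frac{\partial F}{\partial w_i}\times\frac{\partial G}{\partial w_i}\Big),\qquad X_F=\{F,\cdot\}.$$
The linear span of all brackets is $\{P,P\}$. For $S\subset\{1,\dots,n\}$ we put $J_S=\sum_{i\in S}w_i$, and $J=(J^1,J^2,J^3)$ is the total spin. Integrals over $M$ refer to the normalized Liouville measure, and $J_*H$ is the push-forward under $J$ of this measure multiplied by $H$.

For $\sigma\in\{\pm1\}^n$, let $x_\sigma$ be the configuration $w_i=\sigma_i\lambda_ie_3$ and let $Z_\sigma=Z_{-\sigma}$ be its orbit under rotations. The union $Z$ of these spheres is the set of collinear configurations. It is the zero set of $\rho=\sum_{i<j}|w_i\times w_j|^2$, which is comparable to the squared distance to $Z$. Finally, $\sigma\cdot\lambda=\sum_i\sigma_i\lambda_i$.

### 1.1 Simulation and the collinear symbol

Let $P_k\subset P$ be the span of the invariant functions that depend on at most $k$ spins. Any $k$ spins are allowed to interact. Let $\mathcal L_k$ be the closure of the Lie algebra generated by $P_k$.

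**Definition 1.1.** A *$k$-body isotopy* is the flow of a Hamiltonian $H_t\in P_k$ that is piecewise smooth in time. A function $H\in P$ is *$k$-simulable* if its flow $\varphi^t$ is a limit of $k$-body isotopies in the $C^\infty$ topology, uniformly for $t\in[0,1]$.

Average $H$ over independent rotations of the individual spins about the vertical axis. The result is a smooth function $\bar H(z_1,\dots,z_n)$ of the heights $z_i=w_i\cdot e_3\in[-\lambda_i,\lambda_i]$.

**Definition 1.2.** The *collinear symbol* of $H$ is the family of formal power series
$$q_H(\sigma;s)=\Big(\prod_{i=1}^n\big(1+s\,\partial_{z_i}\big)^{-1}\bar H\Big)(\sigma_1\lambda_1,\dots,\sigma_n\lambda_n),\qquad\sigma\in\{\pm1\}^n .$$
Its *Walsh coefficients* $q_{H,S}(s)$ are defined by
$$q_H(\sigma;s)=\sum_{S}q_{H,S}(s)\prod_{i\in S}\sigma_i .$$

If $H$ is a polynomial, then $q_H$ is a polynomial in $s$. Put
$$\mathcal K=\{H\in P:\ J_*H=0\ \text{ and }\ q_H=0\}.$$

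**Theorem 1.3.** *Let $2\le k\le n$.*

1. *A function $H\in P$ is $k$-simulable if and only if it lies in the closure of $\mathcal K+P_k$.*
2. *A polynomial $H\in A$ is $k$-simulable if and only if $q_{H,S}=0$ for every $S$ with $|S|>k$.*

For the ring exchange, $\bar R=z_1z_2z_3z_4$ and $q_{R,\{1,2,3,4\}}=\lambda_1\lambda_2\lambda_3\lambda_4$. It therefore cannot be simulated by three-body interactions.

A subtler example is $H=(w_1\cdot w_2)(w_2\cdot w_3)$. On collinear configurations it agrees with a pair interaction. However, $\bar H=z_1z_2^2z_3$ gives $q_{H,\{1,2,3\}}=-2s\lambda_1\lambda_2\lambda_3$, so $H$ is not 2-simulable. The difference $H-(w_1\cdot w_3)(w_2\cdot w_3)$ is 2-simulable.

## 2 Poisson geometry of pair interactions

The aim of this section is to prove that $\mathcal L:=\mathcal L_2$ contains $\{P,P\}$.

We call $f_{ij}=w_i\cdot w_j$, $i\ne j$, the *pair functions*. For distinct $i,j,l$ we have
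$$\{f_{ij},f_{jl}\}=\pm\det(w_i,w_j,w_l).\tag{2}$$
By the first fundamental theorem of invariant theory for $\mathrm{SO}(3)$, the algebra $A$ is spanned by monomials in the pair functions, each multiplied by at most one determinant.

### 2.1 Non-collinear configurations

Let $U\subset M$ be the open set where any three spins are linearly independent.

**Lemma 2.1.** *If $m\in P$ is supported in $U$, then $\{a,m\}\in\mathcal L$ for every $a\in P$.*

*Proof.* Let $\mathcal D$ be the algebra of linear differential operators on $P$ that map $\mathcal L$ into itself. We let functions act by multiplication. For a pair function $h$, define
$$\mathcal M_h=\{m\in P:\ X_h\,m\,X_h\in\mathcal D\}.$$
This is a closed subspace of $P$, and it contains $1$.

For every polynomial $u$, the operator $u(h)X_h=X_hu(h)$ is the Hamiltonian vector field of a polynomial in $h$, so it belongs to $\mathcal D$. Hence $X_hu(h)\,D\,v(h)X_h\in\mathcal D$ for all $D\in\mathcal D$ and all polynomials $u,v$. Taking linear combinations, we obtain
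$$X_h\,u(h)\,[\cdots[[D,h],h]\cdots,h]\,X_h\in\mathcal D\tag{3}$$
for any number of commutators.

Let $f,g$ be pair functions and let $m\in\mathcal M_f$. The double commutator of $D=X_fmX_f$ with $h$ is multiplication by $2m\{f,h\}^2$. The triple commutator of $D=X_fmX_fX_g$ with $h$ is multiplication by $6m\{f,h\}^2\{g,h\}$. Thus (3) gives
$$m\in\mathcal M_f\quad\Longrightarrow\quad u(h)\,m\{f,h\}^2\in\mathcal M_h\ \text{ and }\ u(h)\,m\{f,h\}^2\{g,h\}\in\mathcal M_h.\tag{4}$$

Fix a pair function $f$. Choose pair functions $h_0,h_1,\dots,h_r=f$ such that consecutive ones share exactly one index and every pair occurs among $h_1,\dots,h_r$. Put $\Delta=\prod_{t=1}^r\{h_{t-1},h_t\}^2$. By (2), $\Delta$ has no zeros in $U$.

Start with $1\in\mathcal M_{h_0}$ and apply (4) along the sequence. At step $t$ we may insert any power of $h_t$, and also any determinant involving both spins of $h_t$. Therefore $\Delta A\subset\mathcal M_f$, and by closure $\Delta P\subset\mathcal M_f$.

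Now let $m$ be supported in $U$, and let $g$ be a pair function sharing one index with $f$. Then $m=m'\{f,g\}$ with $m'\in\Delta P$, so
$$\{f,m\}=X_f\,m'X_f\,g\in\mathcal L .$$
This proves the claim when $a$ is a pair function.

The set of all $a$ for which the claim holds is a closed subspace. It is closed under brackets by the Jacobi identity. It is closed under products because $\{ab,m\}=\{a,bm\}+\{b,am\}$. Hence it contains $A$ and equals $P$. ∎

Let $\Gamma$ be the group generated by the flows of the pair functions. The flow of $f_{ij}$ rotates $w_i$ and $w_j$ about the constant vector $w_i+w_j$ and fixes the other spins.

**Lemma 2.2.** *The group $\Gamma$ preserves $\mathcal L$, and the $\Gamma$-orbit of every $x\in M\setminus Z$ meets $U$.*

*Proof.* The flow $\varphi^t$ of a pair function $f$ extends to an entire map of $(w,t)$. For $a\in A$, the series $a\circ\varphi^t=\sum_r t^rX_f^ra/r!$ therefore converges in $P$. Since $\mathcal L\cap A$ is dense in $\mathcal L$, the first claim follows.

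Any two points of $\Gamma x$ lie in the image of a real-analytic map $\mathbf R^r\to\Gamma x$, obtained by composing flows. Thus the polynomials that vanish on $\Gamma x$ form a prime ideal. It suffices to show that no single determinant vanishes on $\Gamma x$.

Suppose first that $w_1$ and $w_2$ are parallel throughout the orbit. At $x$, some $w_l$ is not parallel to $w_1$. The flow of $f_{1l}$ then moves $w_1$ off the line of $w_2$, a contradiction. The same applies to every pair. By primality, the orbit contains a point $y$ at which no two spins are parallel.

Suppose next that $\det(w_1,w_2,w_3)$ vanishes on the orbit. At $y$, any two of these three spins span the same plane $\Pi$. Under the flow of $f_{14}$, the spin $w_1$ traces a circle with axis $w_1+w_4$, and this circle must lie in $\Pi$. Hence $w_1+w_4\perp\Pi$. Likewise $w_2+w_4\perp\Pi$. It follows that $w_1-w_2\in\Pi\cap\Pi^\perp=0$, contrary to the choice of $y$. ∎

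**Proposition 2.3.** *If $m\in P$ vanishes near $Z$, then $\{a,m\}\in\mathcal L$ for every $a\in P$.*

*Proof.* By Lemma 2.2, the rotation-invariant open sets $\gamma U$, $\gamma\in\Gamma$, cover $M\setminus Z$, and Lemma 2.1 holds for each of them. Apply an invariant partition of unity to $m$. ∎

### 2.2 Collinear configurations

All brackets of invariant functions vanish on $Z$, so the identity (4) gives no information about low-order jets there. We treat these jets by linearization.

Fix $\sigma$ and put $\mu_i=\sigma_i\lambda_i$. Near $x_\sigma$ we use complex coordinates $\zeta_i$ defined by
$$w_i=\mu_i\big(\zeta_i,\sqrt{1-|\zeta_i|^2}\big)\in\mathbf C\times\mathbf R .$$
Rotations about $e_3$ act by $\zeta\mapsto e^{\mathrm i\theta}\zeta$. To leading order, the other infinitesimal rotations translate all $\zeta_i$ by the same constant. The leading Taylor term of an invariant function therefore belongs to one of the spaces
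$$F_d=\{\text{real polynomials of bidegree }(d,d)\text{ in the }\zeta_i-\zeta_j\text{ and their conjugates}\},\qquad d\ge0.$$

Let $V$ be the space of linear forms $a=\sum a_i\zeta_i$ with $\sum a_i=0$. Give it the Hermitian form $\langle a,b\rangle=\sum a_i\bar b_i/\mu_i$. To leading order, the Poisson bracket is the constant bracket determined by
$$\{a,b\}=0,\qquad\{a,\bar b\}=-2\mathrm i\langle a,b\rangle .$$
It makes $F_1$ a Lie algebra and each $F_d$ an $F_1$-module. Taking the quadratic Taylor term is a Lie algebra homomorphism $P\to F_1$. It sends $f_{ij}$ to $-\tfrac12\mu_i\mu_jQ_{ij}$, where $Q_{ij}=|\zeta_i-\zeta_j|^2$.

**Lemma 2.4.** *Let $F_1'=\{F_1,F_1\}$.*

1. *The $Q_{ij}$ generate $F_1$.*
2. *The algebra $F_1'$ is perfect. It lies in every ideal of $F_1$ that contains some $Q_{ij}$.*
3. *If $\sigma_i=\sigma_j$ and $d\ge1$, then $Q_{ij}^d$ generates the module $F_d$, and $F_d=\mathbf RQ_{ij}^d+\{F_1',F_d\}$.*

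*Proof.* (1) Use the basis $v_i=\zeta_i-\zeta_n$, $i<n$, of $V$. The span of the $Q_{ij}$ contains every $\operatorname{Re}(v_i\bar v_j)$. For $i\ne j$ we have $\langle v_i,v_j\rangle=1/\mu_n$, so $\{Q_{in},Q_{jn}\}$ is a nonzero multiple of $\operatorname{Im}(v_i\bar v_j)$. Together these span $F_1$.

(2) The radical $V_0$ of the Hermitian form is zero unless $\sum\mu_i=0$. In that case it is spanned by $r=\sum\mu_i\zeta_i$. In either case $W=V/V_0$ has dimension at least $n-2\ge2$.

The element $|v|^2\in F_1$ acts on $V$ by $a\mapsto2\mathrm i\langle a,v\rangle v$. This gives $F_1\cong\mathfrak u(W)\ltimes\mathfrak n$. Here $\mathfrak n=0$ if $V_0=0$. Otherwise $\mathfrak n=\{\operatorname{Re}(a\bar r):a\in V\}$ is a Heisenberg algebra, and its quotient by the centre is the standard representation $W$. Thus $F_1'=\mathfrak{su}(W)\ltimes\mathfrak n$, which is perfect.

The image of $Q_{ij}$ in $\mathfrak u(W)$ has rank one, so it is not central. Since $\mathfrak{su}(W)$ is simple, an ideal containing $Q_{ij}$ has an image containing $\mathfrak{su}(W)$. Taking brackets with $\mathfrak n$ twice shows that the ideal contains $\mathfrak n$. Hence it contains $F_1'$.

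(3) Put $v=\zeta_i-\zeta_j$. Then $\langle v,v\rangle=1/\mu_i+1/\mu_j\ne0$. For $a\in V$,
$$\{\operatorname{Re}(a\bar v),v\}=\mathrm i\langle v,v\rangle a+\mathrm i\langle v,a\rangle v .$$
So the orbit of $v$ under the group generated by $F_1$ has a tangent space containing $v^\perp\oplus\mathbf R\,\mathrm iv$. The positive multiples of points of this orbit therefore fill an open subset of $V$. The submodule generated by $|v|^{2d}$ contains $|v'|^{2d}$ for all $v'$ in that open set. By polarization, these polynomials span $F_d$.

The image of $Q_{ij}$ in $\mathfrak u(W)$ has nonzero trace, so $F_1=F_1'\oplus\mathbf RQ_{ij}$. Since $Q_{ij}$ annihilates $Q_{ij}^d$, the latter already generates $F_d$ over $F_1'$. This gives the last assertion. ∎

Let $\mathcal I_\sigma$ be the ideal of $\mathcal L$ consisting of the elements that vanish near $Z\setminus Z_\sigma$. Since $n\ge3$, there are distinct indices $i,j$ with $\sigma_i=\sigma_j$. Fix such a pair and write $f_\sigma=f_{ij}$.

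**Lemma 2.5.** *Every element of $F_d$ is the term of degree $2d$ of a function in $\mathcal L$ that has no lower terms at $x_\sigma$. Every $a\in P$ agrees at $x_\sigma$, to any prescribed order, with a function $\ell+u(f_\sigma)$, where $\ell\in\mathcal I_\sigma$ and $u$ is a polynomial.*

*Proof.* By Lemma 2.4(1), the quadratic terms of $\mathcal L$ exhaust $F_1$. The terms described in the first claim therefore form a submodule of $F_d$. This submodule contains $Q_{ij}^d$, which comes from $(f_\sigma-f_\sigma(x_\sigma))^d$. By Lemma 2.4(3), it is all of $F_d$.

For $l=2,\dots,n$, let $\mathcal I^l$ be the ideal of elements of $\mathcal L$ that vanish near every $Z_\tau$ with $\tau_1\tau_l\ne\sigma_1\sigma_l$. It contains a function of $f_{1l}$ that equals $f_{1l}$ near $Z_\sigma$. By Lemma 2.4(2), the quadratic terms of $\mathcal I^l$ contain $F_1'$.

The nested bracket of $\mathcal I^2,\dots,\mathcal I^n$ lies in their intersection, which is $\mathcal I_\sigma$. Since $F_1'$ is perfect, the quadratic terms of $\mathcal I_\sigma$ also contain $F_1'$.

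Consequently, every element of $\{F_1',F_d\}$ is the term of degree $2d$ of a function in $\{\mathcal I_\sigma,\mathcal L\}\subset\mathcal I_\sigma$ that has no lower terms. The second claim now follows from Lemma 2.4(3), by removing the leading term of $a$ repeatedly. ∎

We can now combine the two regions.

**Theorem 2.6.** *We have $\{P,P\}\subset\mathcal L_2$. For every $k\ge2$, the algebra $\mathcal L_k$ is the closure of $\{P,P\}+P_k$.*

*Proof.* Let $T$ be a continuous linear functional on $P$ that vanishes on $\mathcal L$. By the Hahn–Banach theorem, it suffices to show that $T$ vanishes on all brackets.

By Proposition 2.3, $T(\{a,m\})=0$ if $m$ vanishes near $Z$. Since $T$ has finite order, cutting off with functions of $\rho$ extends this to every $m$ that vanishes on $Z$ to a sufficiently high fixed order. A partition of unity also shows that
$$T(\{a,b\})=0\quad\text{if each sphere }Z_\tau\text{ has a neighbourhood on which }a\text{ or }b\text{ vanishes.}\tag{5}$$

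Fix $\sigma$ and write $f=f_\sigma=f_{ij}$. The functions $f$ and $w_l\cdot(w_i+w_j)$, $l\ne i,j$, commute with $f$. Since $\sigma_i=\sigma_j$, their values distinguish $Z_\sigma$ from all other spheres in $Z$. We can therefore choose $\chi_\sigma\in P$ such that $\{\chi_\sigma,f\}=0$, with $\chi_\sigma=1$ near $Z_\sigma$ and $\chi_\sigma=0$ near $Z\setminus Z_\sigma$.

Taking one such function for each sphere, we have $\sum\chi_\sigma=1$ near $Z$. It remains to prove that each form
$$B(a,b)=T(\{\chi_\sigma a,b\})$$
vanishes.

By (5), $B(a,b)=T(\{\chi_\sigma a,\chi_\sigma b\})$. Thus $B$ is skew-symmetric, and it depends only on jets of a fixed finite order at $x_\sigma$. By Lemma 2.5 we may assume that $a=\ell+u(f)$ and $b=\ell'+v(f)$, with $\ell,\ell'\in\mathcal I_\sigma$.

The function $\chi_\sigma\ell-\ell$ vanishes near $Z$, so $B(\ell,c)=T(\{\ell,c\})=0$ for every $c\in\mathcal L$. The same holds for $\ell'$. Hence
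$$B(a,b)=T(\{\chi_\sigma u(f),v(f)\})=0,$$
because $\chi_\sigma$ commutes with $f$.

The second claim follows, since the closure of $\{P,P\}+P_k$ is a Lie subalgebra containing $P_k$. ∎

## 3 Traces and symplectic geometry

A *trace* is a continuous linear functional on $P$ that vanishes on $\{P,P\}$. By Theorem 2.6, traces are the only obstructions to membership in $\mathcal L_k$. We first determine their common kernel, then evaluate them on polynomials, and finally pass from Hamiltonians to flows.

### 3.1 The closure of the derived algebra

The height of a uniformly distributed point on a sphere is uniformly distributed. Moreover, $t^{-1}e^{tz}(1+t^{-1}\partial_z)^{-1}g$ is a primitive of $e^{tz}g$ for every polynomial $g$. For $H\in A$, we therefore have
$$\int_MHe^{tJ^3}=C\,t^{-n}\sum_\sigma\sigma_1\cdots\sigma_n\,e^{t\,\sigma\cdot\lambda}\,q_H(\sigma;1/t),\qquad C=\prod_i(2\lambda_i)^{-1}.\tag{6}$$

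**Lemma 3.1.** *If $H\in\{P,P\}$, then $J_*H=0$ and $q_H=0$.*

*Proof.* Let $H=\{a,b\}$. Every function $u(J)$ commutes with $b$, so $\int Hu(J)=\int\{a\,u(J),b\}=0$.

Let $\chi=\prod\chi_i(z_i)$, where $\chi_i=1$ near $\sigma_i\lambda_i$ and $\chi_i=0$ near $-\sigma_i\lambda_i$. Integration by parts in each height shows that, as $t\to\infty$ along the imaginary axis, $\int\chi He^{tJ^3}$ has the $\sigma$-term of (6) as its asymptotic expansion. On the other hand,
$$\int_M\chi\{a,b\}e^{tJ^3}=-\int_Ma\{\chi,b\}e^{tJ^3}.$$
The last integrand vanishes near the critical points of $J^3$, which are the points $x_\tau$. The integral thus decays faster than any power of $t$, and $q_H(\sigma;s)=0$. ∎

If $H$ has no Taylor terms of degree less than $2d$ at $x_\sigma$, then $q_H(\sigma;s)=O(s^d)$. We need the coefficient of $s^d$ in one case. To leading order, the symbol sends $|\zeta_i|^{2m}$ to $m!\,(2s/\mu_i)^m$. The average of $Q_{ij}^d$ is $\sum_m\binom dm^2|\zeta_i|^{2m}|\zeta_j|^{2d-2m}$. For $H=(f_{ij}-\mu_i\mu_j)^d$, this gives
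$$q_H(\sigma;s)=d!\,\big(-(\mu_i+\mu_j)s\big)^d+O(s^{d+1}).\tag{7}$$

**Theorem 3.2.** *The closure of $\{P,P\}$ is $\mathcal K$.*

*Proof.* The space $\mathcal K$ is closed, so one inclusion is Lemma 3.1. For the other, let $H\in\mathcal K$ and let $T$ be a trace. We show that $T(H)=0$ in three steps.

*Step 1: reduction to functions that are flat on $Z$.* Fix $\sigma$. Choose $Y_1,\dots,Y_p\in P$ that vanish near $Z\setminus Z_\sigma$ and whose quadratic terms span $F_1$. We have $H(x_\sigma)=q_H(\sigma;0)=0$.

Suppose that the leading term of $H$ lies in $F_d$. By Lemmas 2.4(3) and 2.5, there are $c\in\mathbf R$ and $b_\nu\in P$, with no terms of degree less than $2d$, such that
$$H-\sum_\nu\{Y_\nu,b_\nu\}-c\,\big(f_\sigma-f_\sigma(x_\sigma)\big)^d$$
vanishes to higher order. Take symbols. Lemma 3.1 and (7) force $c=0$, since the two numbers $\mu_i,\mu_j$ belonging to $f_\sigma$ have the same sign.

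Iterate this, and sum the corrections to each $b_\nu$ by Borel's lemma, using cutoff functions of $\rho$. After subtracting finitely many brackets for each sphere, we may assume that $H$ is flat on $Z$. The condition $J_*H=0$ is preserved.

*Step 2: the trace away from $Z$.* By averaging over rotations, we regard $T$ as an invariant distribution on $M$. On $M\setminus Z$ the action is free and $J$ is a submersion onto an open set $\Omega\subset\mathbf R^3$. There the divergence-free fields $X_a$, $a\in P$, span $\ker dJ$. Since $T(X_am)=0$ for every test function $m$, the distribution $T$ annihilates the divergence of every compactly supported vector field on $M\setminus Z$ that is tangent to the fibres.

These fibres are connected. Indeed, a symplectic quotient of a compact connected Hamiltonian manifold by a compact connected group has a unique open stratum, and that stratum is connected [15, Theorem 5.9]. Each of our fibres is a bundle over such a stratum, with fibre $\mathrm{SO}(2)$ or $\mathrm{SO}(3)$.

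By integration along the fibres, there is consequently a distribution $\theta$ on $\Omega$ such that
$$T(m)=\theta(J_*m)\qquad\text{for all }m\text{ vanishing near }Z.\tag{8}$$

*Step 3: removal of the cutoff.* Let $\psi$ be a bump function that equals $1$ near $0$. Suppose that a nonempty level set $\{|J|=r\}$ lies entirely in $Z$. There are finitely many such $r$. By flatness and the Łojasiewicz inequality,
$$\psi\big((|J|^2-r^2)/\varepsilon\big)H\to0\quad\text{in }P\text{ as }\varepsilon\to0.$$
Subtracting this function preserves both flatness and the condition $J_*H=0$. We may therefore assume that $J(\operatorname{supp}H)$ is a compact subset of $\Omega$.

Now put $R_\varepsilon=\psi(\rho/\varepsilon)H$. Then $R_\varepsilon\to0$ in $P$, and (8) gives
$$T(H-R_\varepsilon)=-\theta(J_*R_\varepsilon).$$
On $M\setminus Z$, the coordinate vector fields of $\mathbf R^3$ lift through $J$ to vector fields $E_1,E_2,E_3$ with rational coefficients. By the Łojasiewicz inequality, each derivative of these lifts is bounded by a negative power of $\rho$. Each derivative of $J_*R_\varepsilon$ is the push-forward of a function obtained from $R_\varepsilon$ by applying operators $E_\alpha+\operatorname{div}E_\alpha$. By flatness, these functions tend to zero in $L^1$.

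Hence $J_*R_\varepsilon\to0$ in $C^\infty$, with supports in a fixed compact subset of $\Omega$. It follows that $T(H)=0$. ∎

### 3.2 Polynomial Hamiltonians

We begin with three properties of the symbol.

- If $H$ depends only on the spins in $S'$, then $q_{H,S}=0$ unless $S\subset S'$.
- A rotation by $\pi$ about a horizontal axis shows that $\bar H$ is even. Hence $q_H(-\sigma;s)=q_H(\sigma;-s)$, and $q_{H,S}(s)$ has the parity of $|S|$.
- For a fixed invariant polynomial on $(\mathbf R^3)^n$, the average $\bar H$ is a polynomial in the $z_i$ and the $\lambda_i^2-z_i^2$. Thus $q_H$ depends polynomially on $\lambda$.

**Lemma 3.3.** *Let $p=|S|\ge2$ and $2a\ge p$. For $H=|J_S|^{2a}$, the polynomial $q_{H,S}$ has degree exactly $2a-p$.*

*Proof.* We may work with the $p$ spins in $S$ alone. The integral $\int|J_S|^{2a}e^{\xi\cdot J_S}$ is obtained from $\int e^{\xi\cdot J_S}$ by applying the $a$th power of the Laplacian in $\xi$. On functions of $t=|\xi|$, this operator is $t^{-1}\partial_t^{2a}\,t$. Comparing the exponentials in (6), we find
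$$q_H(\sigma;1/t)=t^{p-1}(\sigma\cdot\lambda+\partial_t)^{2a}\,t^{1-p}.$$
The comparison is valid for generic $\lambda$, and the identity then holds for all $\lambda$ by polynomiality.

The coefficient of $s^j$ in $q_H(\sigma;s)$ is thus a nonzero constant times $(\sigma\cdot\lambda)^{2a-j}$, for $0\le j\le2a$. The coefficient of $\prod_{i\in S}\sigma_i$ in $(\sigma\cdot\lambda)^m$ is zero for $m<p$. For $m=p$ it equals $p!\prod_{i\in S}\lambda_i$. ∎

The Walsh coefficients with $|S|\le1$ carry no further information.

**Lemma 3.4.** *If $H\in A$ and $q_{H,S}=0$ for all $|S|\ge2$, then $H$ differs from an element of $\mathcal K$ by a constant.*

*Proof.* For an arbitrary invariant polynomial $H$ and an index $i$, define
$$E_i^\pm(t)=t^{1-n}\sum_{\sigma:\ \sigma_i=\pm1}\sigma_1\cdots\sigma_n\,e^{t\,\sigma\cdot\lambda}\,q_H(\sigma;1/t).$$
We first show that these functions have no pole at $t=0$. The coefficients of their principal parts are polynomials in $\lambda$, so we may assume that $\lambda_i>\sum_{j\ne i}\lambda_j$.

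Then $J$ has no zeros on $M$, and
$$G(t)=\int_M\frac{He^{t|J|}}{2C|J|}$$
is entire. Averaging (6) over rotations gives $G(t)-G(-t)=E_i^+(t)+E_i^-(t)$, that is,
$$G(t)-E_i^+(t)=G(-t)+E_i^-(t).$$
Under our assumption, $\sigma\cdot\lambda$ has the sign of $\sigma_i$. For $|t|\ge1$, the left side is therefore bounded when $\operatorname{Re}t\le0$, and the right side is bounded when $\operatorname{Re}t\ge0$. Their common value is thus a rational function. It decays exponentially along the real axis, so it is zero. This shows that $E_i^\pm$ are entire.

Return to the given $H$ and $\lambda$, and write $q_H=q_0(s)+\sum_j\sigma_jq_j(s)$. With $s=1/t$,
$$E_i^\pm(t)=\pm e^{\pm\lambda_it}\prod_{j\ne i}\frac{2\sinh\lambda_jt}{t}\cdot\Big(q_0(s)\pm q_i(s)+\sum_{j\ne i}q_j(s)\coth\lambda_jt\Big).$$
The factor in front of the parenthesis is holomorphic and nonzero at $t=0$. The parenthesis is therefore regular at $t=0$ for both signs.

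Subtracting shows that $q_i(1/t)$ is regular at $t=0$, so $q_i$ is constant. Since $q_i$ is odd, it vanishes. This holds for every $i$, and it follows that $q_0$ is a constant $c$.

Thus $q_{H-c}=0$. By (6) and rotation invariance, the Laplace transform of $J_*(H-c)$ vanishes. Hence $H-c\in\mathcal K$. ∎

We obtain a normal form for polynomial interactions.

**Theorem 3.5.** *Every $H\in A$ has a unique finite expansion*
$$H=K+c+\sum_{|S|\ge2}\ \sum_{2a\ge|S|}c_{S,a}\,|J_S|^{2a},\qquad K\in\mathcal K,\quad c,\ c_{S,a}\in\mathbf R.$$
*For $k\ge2$, the following conditions are equivalent:*

1. $H\in\mathcal L_k$;
2. $q_{H,S}=0$ *whenever* $|S|>k$;
3. $c_{S,a}=0$ *whenever* $|S|>k$.

*Proof.* Fix $S$ with $|S|\ge2$. By Lemma 3.3, the $S$-coefficients of the symbols of $|J_S|^{2a}$, $2a\ge|S|$, form a basis of the polynomials in $s$ with the parity of $|S|$. Subtracting these functions from $H$ changes only the Walsh coefficients indexed by subsets of $S$.

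We can therefore cancel all $q_{H,S}$ with $|S|\ge2$ in exactly one way, taking the sets in order of decreasing size. Lemma 3.4 applies to the remainder, and $c$ is the value of its symbol. This proves existence and uniqueness, and it shows that (2) implies (3).

By Theorems 2.6 and 3.2, we have $\mathcal K\subset\mathcal L_2$, so (3) implies (1). For $|S|>k$, each coefficient of the power series $q_{H,S}$ is a trace that vanishes on $P_k$. It thus vanishes on $\mathcal L_k$, so (1) implies (2). ∎

In particular, every inclusion in the chain $\mathcal L_2\subset\mathcal L_3\subset\dots\subset\mathcal L_n=P$ has infinite codimension.

### 3.3 From Hamiltonians to flows

Convergence of isotopies does not imply convergence of their Hamiltonians. To see that traces still obstruct simulation, we need an equivariant chart on the group of symplectomorphisms.

For a $C^2$-small function $F$ on $M$, define $\Phi_F\colon w\mapsto W$ by the spherical midpoint rule
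$$W_i-w_i=m_i\times\frac{\partial F}{\partial w_i}(m),\qquad m_i=\lambda_i\frac{w_i+W_i}{|w_i+W_i|}.$$
McLachlan, Modin and Verdier [14] proved that $\Phi_F$ is symplectic. The construction commutes with rotations.

Conversely, every symplectomorphism that is $C^1$-close to the identity equals $\Phi_F$ for a unique small $F$ of mean zero. To see this, write $W_i-w_i=m_i\times p_i$ with $p_i\perp m_i$. The coordinates $(m,p)$ identify a neighbourhood of the diagonal in $M\times M$ with a neighbourhood of the zero section in $T^*M$. They identify the graph of $\Phi_F$ with the graph of $dF$.

The difference of the symplectic forms of the two factors therefore vanishes on an open set of Lagrangian subspaces in each tangent space of $T^*M$ near the zero section. This forces it to be, pointwise, a nonzero multiple of the canonical form. The two forms thus have the same Lagrangian submanifolds, and the claim follows from $H^1(M)=0$. By uniqueness, $F$ is invariant when $\Phi_F$ is equivariant.

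**Proposition 3.6.** *A function $H\in P$ is $k$-simulable if and only if $H\in\mathcal L_k$.*

*Proof.* The $k$-simulable functions form a closed set that contains $P_k$ and is invariant under scalar multiplication. The Lie–Trotter and commutator product formulas converge in $C^\infty$ on a compact manifold, so this set is also closed under sums and brackets. It therefore contains $\mathcal L_k$.

Suppose that $H\notin\mathcal L_k$. By Theorem 2.6 and the Hahn–Banach theorem, there is a trace $T$ that vanishes on $P_k$ and satisfies $T(H)=1$. In particular, $T$ vanishes on constants. For an equivariant isotopy $\psi$ with Hamiltonian $K_t\in P$, put
$$T(\psi)=\int_0^1T(K_t)\,dt .$$
We argue as for the Calabi homomorphism [2]. Since $T$ vanishes on brackets, it is invariant under composition with equivariant Hamiltonian isotopies. Hence $T(\psi)$ is additive under pointwise composition of isotopies.

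It is also invariant under equivariant homotopies with fixed endpoints. Indeed, the normalized Hamiltonians $K,K'$ of a family with parameters $(t,u)$ satisfy $\partial_uK-\partial_tK'=\pm\{K,K'\}$, and $K'$ vanishes at $t=0,1$.

Assume that $k$-body isotopies $\varphi_\nu^t$ converge to the flow $\varphi^t$ of $H$. Then $\psi_\nu^t=(\varphi^t)^{-1}\varphi_\nu^t$ converges to the identity, uniformly in $t$, while $T(\psi_\nu)=-1$.

For large $\nu$, write $\psi_\nu^t=\Phi_{F_{\nu,t}}$. The functions $F_{\nu,t}$ are invariant and tend to zero in $C^\infty$. Linear interpolation of the generating functions gives a homotopy from $\psi_\nu$ to the path $t\mapsto\Phi_{tF_{\nu,1}}$. The Hamiltonian of that path tends to zero in $P$. Hence $T(\psi_\nu)\to0$, a contradiction. ∎

*Proof of Theorem 1.3.* Part (1) follows from Proposition 3.6 and Theorems 2.6 and 3.2. Part (2) follows from Proposition 3.6 and Theorem 3.5. ∎

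No obstruction survives on a single smooth reduced space. Let $r\ge0$ be a value of $|J|$ that differs from every $|\sigma\cdot\lambda|$, and put $M_r=\{|J|=r\}/\mathrm{SO}(3)$. This is the symplectic manifold of spatial polygons with side lengths $\lambda_1,\dots,\lambda_n,r$, the last side being absent when $r=0$ [10]. The flow of a function $u(f_{ij})$ bends the sides $w_i,w_j$ about their sum, by an angle that depends on the length of that sum.

**Corollary 3.7.** *The flows of the functions $u(f_{ij})$ generate a $C^\infty$-dense subgroup of the Hamiltonian diffeomorphism group of $M_r$.*

*Proof.* Extend a smooth function $h$ on $M_r$ to a function $\tilde h\in P$. Near the sphere of radius $r$, the fibre average $g=J_*\tilde h/J_*1$ is smooth and radial. Choose a cutoff function $\psi$ that equals $1$ near $r^2$ and has small support. Then
$$H=\psi(|J|^2)\,\big(\tilde h-g\circ J\big)$$
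vanishes near $Z$ and satisfies $J_*H=0$. So $H\in\mathcal K$, and $H$ is 2-simulable. Its flow induces the flow of $h$ on $M_r$. Finally, time-dependent flows are limits of compositions of autonomous ones, and the flow of a sum is a limit of compositions of the flows of its terms. ∎

The restriction to polynomials in Theorem 1.3(2) cannot be dropped. For unit spins, the trace
$$H\longmapsto\int_MH\,\frac{\sin\pi|J|}{|J|}$$
vanishes on $P_{n-1}$, because the mean of $e^{\mathrm i\xi\cdot w_i}$ is zero when $|\xi|=\pi$. A nonzero, nonnegative bump function of $|J|$ supported in $(n-1,n)$ has zero collinear symbol, yet this trace does not vanish on it. Its flow merely rotates each configuration rigidly about its total spin, but it cannot be simulated unless all $n$ spins interact at once.
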